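\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ric}{Ric}

\title{A priori estimates and finite time singularities of the hypersymplectic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the $C^0$ estimate for the hypersymplectic flow. For arbitrary initial data, the matrix $Q$ of wedge products stays between two positive constants that do not depend on time. This follows from a maximum principle for the symmetries of any G$_2$ Laplacian flow. We then prove a scale-invariant bound for the torsion, also for arbitrary data, and deduce a necessary and sufficient condition for extending the flow which involves only the linear heat equation. We do not prove that this condition always holds.
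\end{abstract}

\section{Introduction}

Let $X$ be a closed connected oriented 4-manifold. A hypersymplectic structure on $X$ is a triple $\omega=(\omega_1,\omega_2,\omega_3)$ of closed 2-forms such that the matrix $(\omega_i\wedge\omega_j)$ is positive definite at every point. It determines a volume form $\mu$ and a matrix-valued function $Q$ by
\begin{equation}\omega_i\wedge\omega_j=2Q_{ij}\mu,\qquad \det Q=1.\end{equation}
It also determines a metric $g$, which has volume form $\mu$ and makes the $\omega_i$ self-dual. If $Q$ is constant, then $g$ is hyperk\"ahler. Write $(Q^{ij})=Q^{-1}$ and
\begin{equation}\tau_i=Q_{ij}\,d^*(Q^{jk}\omega_k),\qquad |\tau|^2=Q^{ij}\langle\tau_i,\tau_j\rangle,\qquad
e=Q^{ij}Q^{kl}\langle dQ_{ik},dQ_{jl}\rangle .\end{equation}
The forms $\tau_i$ are the torsion. The function $e$ is the energy density of $Q$ as a map to $SL(3,\mathbb R)/SO(3)$.

Donaldson \cite{Donaldson} conjectured that every hypersymplectic structure can be deformed, with fixed cohomology classes, to one with constant $Q$. A proof is given in the recent preprint \cite{OpenAI}. As a canonical deformation, Fine and Yao \cite{FineYao} introduced the hypersymplectic flow
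\begin{equation}\frac{\partial}{\partial t}\omega_i=d\tau_i.\label{flow}\end{equation}
It is Bryant's Laplacian flow \cite{Bryant} for the closed G$_2$ structure
\begin{equation}\phi=d\theta^{1}\wedge d\theta^2\wedge d\theta^3-\sum_i d\theta^i\wedge\omega_i,\qquad g_\phi=g+Q_{ij}d\theta^id\theta^j\label{lift}\end{equation}
on $X\times\mathbb T^3$. They conjectured that it exists for all time and converges modulo diffeomorphisms. This is open.

We will use the following results of \cite{FineYao}. The flow has a unique short time solution, and it satisfies
\begin{align}
\frac{\partial}{\partial t}Q_{ij}&=\Delta Q_{ij}-Q^{kl}\langle dQ_{ik},dQ_{lj}\rangle+\langle\tau_i,\tau_j\rangle-\frac13|\tau|^2Q_{ij},\label{evolQ}\\
\frac{\partial}{\partial t}g&=-2\Ric+\frac12Q^{ij}Q^{kl}dQ_{ik}\otimes dQ_{jl}+Q^{ij}\tau_i\otimes\tau_j-\frac13|\tau|^2g.\label{evolg}
\end{align}
Moreover, a solution on a finite interval $[0,T)$ extends past $T$ if $|\tau|$ is bounded.

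The first quantity to control is $Q$. Fine and Yao showed that $(\partial_t-\Delta)\Tr Q\le C|\tau|^2\Tr Q$, which bounds $Q$ provided that
\begin{equation}\int_0^T\max_X|\tau|^2dt<\infty.\label{old}\end{equation}
In \cite{Report} they extended the flow under this integral condition, and they proved long time existence when $Q(0)$ is close to the identity. Estimates for large data are known for $\mathbb T^3$-invariant structures on the 4-torus \cite{HWY,FHY}, and for triples coming from K\"ahler metrics, where the flow is a Monge--Amp\`ere flow \cite{PicardSuan}.

Our first result is that the bound on $Q$ needs no hypothesis at all. Let $m$ be the maximum over $X$ of the largest eigenvalue of $Q(0)$. We will prove that
\begin{equation}m^{-2}I\le Q(t)\le mI\label{C0}\end{equation}
for as long as the flow exists. Throughout the paper, $c$, $C$ and $C_0$ are positive constants that depend only on $m$.

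Our second result controls the first derivatives of $Q$. Let $\nu_{x,t;s}$ be the conjugate heat kernel measure based at $(x,t)$. Then for every solution and every $(x,t)$,
\begin{equation}\int_0^t\int_X(e+|\tau|^2)\,d\nu_{x,t;s}\,ds\le C.\label{Kato}\end{equation}
Like (\ref{old}), the left side is invariant under parabolic rescaling. This is not true of $\int\!\int|\tau|^2\mu\,dt$, which is the quantity controlled by the monotonicity of the volume.

Our third result describes what a finite time singularity would have to be. Let $\lambda(\nu)$ denote the spectral gap of a measure $\nu$. We will prove that a solution on $[0,T)$ extends past $T$ if and only if
\begin{equation}\int_0^T\lambda(\nu_s)\,ds=\infty\label{Wiener}\end{equation}
for every limit $(\nu_s)$ of conjugate heat kernels whose base times tend to $T$. For comparison, along a Ricci flow Hein and Naber \cite{HeinNaber} proved that $\lambda(\nu_s)\ge\frac{1}{2(T-s)}$ always holds. Here any positive constant in place of $\frac12$ would suffice, even with a logarithmic loss. We have not been able to prove (\ref{Wiener}) in general, so we fall short of the long time existence conjecture.

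Section 2 contains the proof of (\ref{C0}), and Section 3 that of (\ref{Kato}). Section 4 turns integral bounds into pointwise gradient bounds. Section 5 treats finite time singularities.

\section{The $C^0$ estimate}

Write $\square=\frac{\partial}{\partial t}-\Delta_{g(t)}$. Norms of forms are chosen so that $|\alpha\wedge\beta|=1$ for orthonormal 1-forms $\alpha,\beta$.

The estimate is a special case of a 7-dimensional statement. Let $\phi$ be a closed G$_2$ structure, let $\psi=*\phi$, and let $\tau=d^*\phi$ be the torsion 2-form. We recall from \cite{Bryant} that $\tau$ takes values in $\mathfrak g_2$ and that, for every vector $Y$,
\begin{equation}d\psi=\pm*\tau,\qquad *(Y\lrcorner\phi)=\pm Y^\flat\wedge\psi,\qquad (Y\lrcorner\phi)\wedge\phi=\pm2\,Y^\flat\wedge\psi.\label{identities}\end{equation}
The signs play no role below. Along the Laplacian flow $\frac{\partial}{\partial t}\phi=d\tau$, the metric satisfies \cite{LotayWei}
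\begin{equation}\Big(\frac{\partial}{\partial t}g\Big)(Y,Y)=-2\Ric(Y,Y)+|Y\lrcorner\tau|^2-\frac13|\tau|^2|Y|^2.\label{evolg7}\end{equation}

\begin{theorem}\label{Killing}
Let $\phi(t)$ be a Laplacian flow of closed G$_2$ structures on a closed 7-manifold $M$. Let $Z$ be a time-independent vector field with $\mathcal L_Z\phi(t)=0$. Then $\max_M|Z|_{g(t)}$ is non-increasing.

More precisely, let $q=|Z|^2$. Where $q>0$, define $\xi,\eta\ge0$ by
\begin{equation}\xi=|d\log q|,\qquad |dZ^\flat|^2=q(\xi^2+\eta^2).\end{equation}
Then
\begin{equation}\square q\le q\Big(-\frac12\xi^2+\sqrt2\,\xi\eta\Big).\label{key}\end{equation}
\end{theorem}

\begin{proof}
Since $Z$ is a Killing field, $\Delta q=|dZ^\flat|^2-2\Ric(Z,Z)$. Together with (\ref{evolg7}), this gives
\begin{equation}\square q=-|dZ^\flat|^2+|Z\lrcorner\tau|^2-\frac13|\tau|^2q.\end{equation}
Every element of $\mathfrak g_2$ is conjugate to an element of the standard maximal torus. So in some orthonormal coframe $(f^i)$,
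\begin{equation}\tau=\tau^{(1)}f^2\wedge f^3+\tau^{(2)}f^4\wedge f^5+\tau^{(3)}f^6\wedge f^7,\qquad \tau^{(1)}+\tau^{(2)}+\tau^{(3)}=0.\end{equation}
Each $(\tau^{(i)})^2$ is then at most $\frac23|\tau|^2$. Hence $|Z\lrcorner\tau|^2\le\frac23|\tau|^2q$, and
\begin{equation}\square q\le-|dZ^\flat|^2+\frac12|Z\lrcorner\tau|^2.\label{half}\end{equation}

Next we express $Z\lrcorner\tau$ through $dZ^\flat$. The form $Z\lrcorner\phi$ is closed, because $\mathcal L_Z\phi=0$ and $d\phi=0$. By the last identity in (\ref{identities}), $Z^\flat\wedge\psi$ is closed. Therefore
\begin{equation}dZ^\flat\wedge\psi=Z^\flat\wedge d\psi=\pm Z^\flat\wedge*\tau.\end{equation}
Taking the wedge product with $Y^\flat$, we obtain
\begin{equation}|\tau(Z,Y)|=|\langle dZ^\flat,Y\lrcorner\phi\rangle|\label{pairing}\end{equation}
for every vector $Y$.

Let $n=Z/|Z|$, and write $dZ^\flat=n^\flat\wedge\alpha+\beta$ with $n\lrcorner\alpha=0$ and $n\lrcorner\beta=0$. Since $\mathcal L_ZZ^\flat=0$, we have $Z\lrcorner dZ^\flat=-dq$. So $|\alpha|=\sqrt q\,\xi$. In particular $\eta$ is well defined, and $|\beta|=\sqrt q\,\eta$.

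Let $Y$ be a unit vector orthogonal to $Z$. Then $Y\lrcorner\phi$ is the fundamental form of an orthogonal complex structure on the 6-dimensional space $Y^\perp$. Its decomposition $Y\lrcorner\phi=n^\flat\wedge\alpha'+\beta'$ therefore has $|\alpha'|=1$ and $|\beta'|=\sqrt2$. By (\ref{pairing}),
\begin{equation}|Z\lrcorner\tau|\le|\alpha|+\sqrt2|\beta|=\sqrt q\,(\xi+\sqrt2\,\eta).\end{equation}
Substituting this into (\ref{half}) gives
\begin{equation}\square q\le q\Big(-\xi^2-\eta^2+\frac12(\xi+\sqrt2\,\eta)^2\Big).\end{equation}
The terms in $\eta^2$ cancel exactly, and we get (\ref{key}).

At a positive spatial maximum of $q$ we have $\xi=0$, so $\frac{\partial}{\partial t}q\le\Delta q\le0$ there. Thus $\max_Mq$ is non-increasing.
\end{proof}

\begin{theorem}\label{C0theorem}
Along any hypersymplectic flow, $\max_XQ_{ij}a^ia^j$ is non-increasing for every $a\in\mathbb R^3$. In particular, (\ref{C0}) holds.
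\end{theorem}

\begin{proof}
Apply Theorem \ref{Killing} to the G$_2$ structure (\ref{lift}) and to $Z=a^i\partial/\partial\theta^i$, for which $q=Q_{ij}a^ia^j$. This gives $Q\le mI$. The lower bound follows from $\det Q=1$.
\end{proof}

The form $a^i\omega_i$ has comass $(Q_{ij}a^ia^j)^{1/2}$, and its cohomology class does not change. So for every closed oriented surface $\Sigma\subset X$, every unit vector $a$ and every $t$,
\begin{equation}\mathrm{Area}_{g(t)}(\Sigma)\ge m^{-1/2}\Big|\int_\Sigma a^i\omega_i(0)\Big|.\end{equation}
Thus no homology class with a non-zero period can collapse, in finite or infinite time.

\section{A scale-invariant estimate for the torsion}

The right side of (\ref{key}) has no sign away from the critical points of $q$. However, a high power of $Q$ has enough convexity to absorb it.

We will use the following symmetry. If $A\in SL(3,\mathbb R)$ is constant, then $A\omega$ also solves (\ref{flow}). It has the same $g$ and $e$, and its matrix is $AQA^{\mathsf T}$.

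\begin{lemma}\label{subsolution}
Suppose that, at some point of space-time, the ratio of the largest to the smallest eigenvalue of $Q$ is at most $\Lambda$. Let $p\ge\Lambda+1$ be an integer. Then at that point
\begin{equation}\square\Tr(Q^p)\le-\frac12\Lambda^{-p}e.\end{equation}
\end{lemma}

\begin{proof}
After a constant rotation, $Q=\mathrm{diag}(q_1,q_2,q_3)$ at the point. For $Z=\partial/\partial\theta^i$ we have $dZ^\flat=\sum_jdQ_{ij}\wedge d\theta^j$. So the quantities in Theorem \ref{Killing} are
\begin{equation}\xi_i^2=\frac{|dQ_{ii}|^2}{q_i^2},\qquad \eta_i^2=\sum_{j\ne i}\frac{|dQ_{ij}|^2}{q_iq_j},\end{equation}
and $e=\sum_i(\xi_i^2+\eta_i^2)$. Since $\det Q=1$, the Laplacians of $g_\phi$ and $g$ agree on functions pulled back from $X$. Hence (\ref{key}) holds on $X$ for $q=Q_{ii}$.

By the chain rule,
\begin{equation}\square\Tr(Q^p)=p\sum_iq_i^{p-1}\square Q_{ii}-p\sum_{i,j}\sum_{k=0}^{p-2}q_i^kq_j^{p-2-k}|dQ_{ij}|^2.\end{equation}
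Fix $i$ in the last sum. The terms with $j=i$ add up to $(p-1)q_i^p\xi_i^2$. Among the terms with $j\ne i$, we keep only those with $k=p-2$. They add up to at least $\Lambda^{-1}q_i^p\eta_i^2$. Therefore
\begin{equation}\square\Tr(Q^p)\le-p\sum_iq_i^p\Big[\Big(p-\frac12\Big)\xi_i^2-\sqrt2\,\xi_i\eta_i+\frac{\eta_i^2}{\Lambda}\Big].\end{equation}
Since $\sqrt2\,\xi_i\eta_i\le\Lambda\xi_i^2+\frac{1}{2\Lambda}\eta_i^2$, the bracket is at least $\frac1{2\Lambda}(\xi_i^2+\eta_i^2)$. Finally, $p\ge\Lambda$, and $q_i\ge\Lambda^{-1}$ because $\det Q=1$.
\end{proof}

For $0\le s<t$, let $\nu_{x,t;s}$ be the probability measure on $X$ such that $u(x,t)=\int u(\cdot,s)\,d\nu_{x,t;s}$ whenever $\square u=0$. Its density is a smooth positive solution of the conjugate heat equation. For any smooth function $F$, Duhamel's formula reads
\begin{equation}F(x,t)=\int_XF(\cdot,s)\,d\nu_{x,t;s}+\int_s^t\int_X\square F\,d\nu_{x,t;r}\,dr.\label{Duhamel}\end{equation}
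For $0<\sigma\le t$, define
\begin{equation}U(x,t;\sigma)=\int_{t-\sigma}^t\int_Xe\,d\nu_{x,t;r}\,dr,\qquad
V(x,t;\sigma)=\Var_{\nu_{x,t;t-\sigma}}Q(\cdot,t-\sigma).\end{equation}
Here $\Var_\nu Q=\frac12\iint|Q(y)-Q(z)|^2d\nu(y)d\nu(z)$, with the Euclidean norm on matrices.

In the next proof we center the subsolution at each value of $Q$ in turn. This device comes from the regularity theory of harmonic maps into convex balls \cite{HJW}.

\begin{theorem}\label{twosided}
Along any hypersymplectic flow,
\begin{equation}cV(x,t;\sigma)\le U(x,t;\sigma)\le CV(x,t;\sigma).\end{equation}
In particular, (\ref{Kato}) holds.
\end{theorem}

\begin{proof}
Let $s=t-\sigma$ and $\nu=\nu_{x,t;s}$. Fix $z\in X$ and let $B$ be the constant matrix $Q(z,s)$. By Theorem \ref{C0theorem}, the eigenvalues $\kappa_i$ of $B^{-1/2}QB^{-1/2}$ lie in $[m^{-3},m^3]$ everywhere in space-time. Let $p$ be the least integer with $p\ge m^6+1$, and set
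\begin{equation}\Phi=\Tr\big((B^{-1/2}QB^{-1/2})^p\big)-3=\sum_i(\kappa_i^p-1-p\log\kappa_i).\end{equation}
The second equality holds because $\kappa_1\kappa_2\kappa_3=1$. It shows that $0\le\Phi\le C|Q-B|^2$.

Lemma \ref{subsolution}, applied to the solution $B^{-1/2}\omega$, gives $\square\Phi\le-ce$. So by (\ref{Duhamel}),
\begin{equation}cU(x,t;\sigma)\le\int_X\Phi(\cdot,s)\,d\nu-\Phi(x,t)\le C\int_X|Q(y,s)-Q(z,s)|^2d\nu(y).\end{equation}
Integrating in $z$ with respect to $\nu$ gives $U\le CV$.

The $\omega_k$ are closed and self-dual, so
\begin{equation}\tau_i=-Q_{ij}*(dQ^{jk}\wedge\omega_k),\qquad |\tau|^2\le Ce.\label{torsion}\end{equation}
Since $V\le C$ by (\ref{C0}), we get (\ref{Kato}).

Finally, (\ref{evolQ}) and (\ref{torsion}) give $|\square Q|\le Ce$. So $F=|Q-Q(x,t)|^2$ satisfies $\square F\ge-Ce$ and vanishes at $(x,t)$. By (\ref{Duhamel}), $V\le\int F(\cdot,s)\,d\nu\le CU$.
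\end{proof}

\section{Gradient estimates}

The following Bochner inequality is due to Fine and Yao \cite{FineYao}. We recall the argument in order to check that the constant depends only on $m$.

\begin{lemma}\label{Bochner}
Along any hypersymplectic flow, $\square e\le C_0e^2$.
\end{lemma}

\begin{proof}
Let $\hat\nabla$ be the connection induced by $g$ and by the metric of $SL(3,\mathbb R)/SO(3)$. Equation (\ref{evolQ}) says that $\frac{\partial}{\partial t}Q$ is the tension field of $Q$ plus the term $S_{ij}=\langle\tau_i,\tau_j\rangle-\frac13|\tau|^2Q_{ij}$. Equation (\ref{evolg}) says that $\frac{\partial}{\partial t}g=-2\Ric+E$ with $|E|\le Ce$. In the Bochner formula for maps the Ricci terms cancel, and the target has non-positive curvature. So
\begin{equation}\square e\le-2|\hat\nabla dQ|^2+2\sqrt e\,|\hat\nabla S|+Ce^2.\end{equation}

The form $\omega_i$ is the restriction of $-\partial_{\theta^i}\lrcorner\phi$ to a totally geodesic slice $X\times\{\theta\}$. In seven dimensions, $|\nabla\phi|\le C|\tau|$ and $|\nabla\partial_{\theta^i}|\le C\sqrt e$. Hence $|\nabla\omega_i|\le C\sqrt e$. Differentiating (\ref{torsion}), we get $|\hat\nabla S|\le C\sqrt e\,(|\hat\nabla dQ|+e)$. Young's inequality completes the proof.
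\end{proof}

From now on let $\epsilon=1/(4C_0)$. By Lemma \ref{Bochner} and (\ref{Duhamel}),
\begin{equation}e(x,t)\le\int_Xe(\cdot,s)\,d\nu_{x,t;s}+C_0\,U(x,t;t-s)\max_{X\times[s,t]}e.\label{absorb}\end{equation}
When $U\le\epsilon$, the last term can be absorbed, as in Khas'minskii's lemma \cite{Khasminskii}.

\begin{lemma}\label{small}
Let $\omega(t)$ be a hypersymplectic flow on a finite interval $[0,T)$. Suppose that, for some $\delta\in(0,T/2)$, we have $U(x,t;\delta)\le\epsilon$ on $X\times[T-\delta,T)$. Then the flow extends past $T$.
\end{lemma}

\begin{proof}
Let $s=T-\delta$. For $t_1\in(s,T)$, let $K$ be the maximum of $e$ on $X\times[s,t_1]$. Since $U$ is non-decreasing in $\sigma$, (\ref{absorb}) gives $K\le\max_Xe(\cdot,s)+K/4$. So $e$ is bounded on $[0,T)$, and so is $|\tau|$. The extension theorem of Fine and Yao now applies.
\end{proof}

By Theorem \ref{twosided}, $U$ is always bounded, and it is small exactly when the variance $V$ is small. This leads to the spectral gap.

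\begin{definition}
Let $\nu$ be a probability measure with smooth positive density on the time slice $(X,g(s))$. Its spectral gap $\lambda(\nu)$ is the largest number such that
\begin{equation}\lambda(\nu)\Var_\nu u\le\int_X|\nabla u|_{g(s)}^2d\nu\end{equation}
for all smooth functions $u$.
\end{definition}

Applying this to the entries of $Q$ and using (\ref{C0}), we get
\begin{equation}\lambda(\nu)\Var_\nu Q\le C\int_Xe\,d\nu.\label{gapQ}\end{equation}

\begin{theorem}\label{decay}
Along any hypersymplectic flow,
\begin{equation}U(x,t;\sigma)\le C\exp\Big(-c\int_0^{t-\sigma}\lambda(\nu_{x,t;s})\,ds\Big).\label{expdecay}\end{equation}
If there is $\gamma>0$ such that $\lambda(\nu_{x,t;s})\ge\gamma/(t-s)$ for all $x$ and all $s<t$, then
\begin{equation}e\le\frac{C(m,\gamma)}{t}.\end{equation}
\end{theorem}

\begin{proof}
By (\ref{gapQ}) and Theorem \ref{twosided},
\begin{equation}\frac{\partial U}{\partial\sigma}=\int_Xe\,d\nu_{x,t;t-\sigma}\ge c\,\lambda(\nu_{x,t;t-\sigma})\,U.\end{equation}
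Integrating from $\sigma$ to $t$ and using $U(x,t;t)\le C$, we get (\ref{expdecay}).

Under the additional assumption, (\ref{expdecay}) gives $U(x,t;\rho t)\le C\rho^{c\gamma}$. Choose $\rho=\rho(m,\gamma)\le\frac12$ so that this is at most $\epsilon$. Averaging (\ref{absorb}) over $s\in[(1-\rho)t,t]$ gives
\begin{equation}e(x,t)\le\frac{\epsilon}{\rho t}+\frac14\max_{X\times[t/2,t]}e.\end{equation}
Let $K$ be the maximum of $te$ on $X\times[0,t_1]$. Then $K\le\epsilon/\rho+K/2$, so $K\le2\epsilon/\rho$ for every $t_1$.
\end{proof}

\section{Finite time singularities}

In this section, $\omega(t)$ is a hypersymplectic flow on a finite interval $[0,T)$.

\begin{definition}
A limit kernel at time $T$ is a family of probability measures
\begin{equation}\nu_s=\lim_{k\to\infty}\nu_{x_k,t_k;s},\qquad 0\le s<T,\end{equation}
where $t_k\to T$ and the densities converge smoothly on compact subsets of $X\times[0,T)$.
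\end{definition}

The densities are positive solutions, of mass one, of a linear parabolic equation whose coefficients are smooth on $X\times[0,T)$. So every sequence $(x_k,t_k)$ with $t_k\to T$ has a subsequence which defines a limit kernel. The limit density is positive by the strong maximum principle.

\begin{theorem}\label{singular}
Suppose that the flow does not extend past $T$. Then there is a limit kernel $(\nu_s)$ at time $T$ such that
\begin{equation}\Var_{\nu_s}Q(\cdot,s)\ge c\quad\text{for all }s<T,\qquad\int_0^T\lambda(\nu_s)\,ds\le C.\end{equation}
\end{theorem}

\begin{proof}
Take $\delta_k\to0$. By Lemma \ref{small}, there are points $x_k$ and times $t_k\ge T-\delta_k$ with $U(x_k,t_k;\delta_k)>\epsilon$. Pass to a subsequence which defines a limit kernel $(\nu_s)$.

Fix $s<T$. For large $k$ we have $t_k-s\ge\delta_k$, so Theorem \ref{twosided} gives
\begin{equation}CV(x_k,t_k;t_k-s)\ge U(x_k,t_k;t_k-s)>\epsilon.\end{equation}
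Letting $k\to\infty$ proves the first claim.

By (\ref{gapQ}), it follows that $\lambda(\nu_s)\le C\int_Xe\,d\nu_s$. The integral of the right side over $[0,T)$ is at most $C$, by (\ref{Kato}) and Fatou's lemma.
\end{proof}

For the converse we need a lower bound on the spectral gap. The next lemma is a weighted form of the Bakry--\'Emery argument used in \cite{HeinNaber}.

\begin{lemma}\label{gap}
Let $v$ be the solution of the linear equation
\begin{equation}\square v=\frac13|\tau|^2v,\qquad v(\cdot,0)=1.\label{linear}\end{equation}
Then
\begin{equation}\frac{1}{\lambda(\nu_{x,t;s})}\le2\int_s^t\max_Xv(\cdot,r)\,dr.\end{equation}
\end{lemma}

\begin{proof}
The maximum principle gives $v\ge1$. Let $u$ solve $\square u=0$ on $[s,t]$ with arbitrary smooth data at time $s$. By (\ref{evolg}), $\frac{\partial}{\partial t}g+2\Ric\ge-\frac13|\tau|^2g$. Hence
\begin{equation}\square|\nabla u|^2\le-2|\nabla^2u|^2+\frac13|\tau|^2|\nabla u|^2,\end{equation}
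and so
\begin{equation}\square\frac{|\nabla u|^2}{v}\le-\frac2v\big|\nabla^2u-d\log v\otimes du\big|^2\le0.\end{equation}
Write $\nu_r=\nu_{x,t;r}$. By (\ref{Duhamel}), $\int v^{-1}|\nabla u|^2d\nu_r$ is non-increasing in $r$. Applying (\ref{Duhamel}) to $u^2$, we get
\begin{equation}\Var_{\nu_s}u=2\int_s^t\int_X|\nabla u|^2d\nu_r\,dr\le2\int_s^t\max_Xv(\cdot,r)\,dr\int_X|\nabla u|^2d\nu_s.\end{equation}
\end{proof}

\begin{theorem}\label{criterion}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] The flow extends past $T$.
\item[(b)] There is $\gamma>0$ such that $\lambda(\nu_{x,t;s})\ge\gamma/(t-s)$ for all $x\in X$ and $0\le s<t<T$.
\item[(c)] Every limit kernel at time $T$ satisfies $\int_0^T\lambda(\nu_s)\,ds=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (a) holds, then $v$ is bounded on $[0,T)$, and Lemma \ref{gap} gives (b). If (b) holds, then the Poincar\'e inequality passes to the limit. So $\lambda(\nu_s)\ge\gamma/(T-s)$, which gives (c). Finally, (c) implies (a) by Theorem \ref{singular}.
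\end{proof}

Condition (\ref{old}) implies that $v$ is bounded. The last theorem shows that $v$ may even be allowed to grow.

\begin{corollary}
Suppose that the solution of (\ref{linear}) satisfies
\begin{equation}\max_Xv(\cdot,t)=O\Big(\log\frac1{T-t}\Big)\end{equation}
as $t\to T$. Then the flow extends past $T$.
\end{corollary}

\begin{proof}
By Lemma \ref{gap}, there is $\gamma>0$ such that every limit kernel satisfies
\begin{equation}\lambda(\nu_s)\ge\frac{\gamma}{(T-s)\log\frac1{T-s}}\end{equation}
for $s$ close to $T$. The right side is not integrable near $T$, so Theorem \ref{criterion} applies.
\end{proof}

\end{document}
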